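\documentclass[12pt,oneside]{amsbook}
\usepackage{amsmath,amssymb,amsthm,enumitem,mdframed}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{chapter}
\renewcommand\thesection{\thechapter.\arabic{section}}
\newmdtheoremenv{theorem}[equation]{Theorem}
\newmdtheoremenv{proposition}[equation]{Proposition}
\newmdtheoremenv{lemma}[equation]{Lemma}
\newmdtheoremenv{corollary}[equation]{Corollary}
\newmdtheoremenv{example}[equation]{Example}
\setlist[enumerate]{label=\arabic*)}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\G}{\mathcal G}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ls}{\lesssim}
\newcommand{\del}{\partial}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Sharp linear-in-time stability for the Korteweg-de Vries equation}
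\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\chapter*{Preface}

\begin{quote}
We prove that any two real solutions of the Korteweg-de Vries equation on the line with square integrable initial data satisfy
$$
\|u(t)-\tilde u(t)\|_{L^2}\le C\Bigl(1+|t|\max\bigl\{\|u_0\|_{L^2}^2,\|\tilde u_0\|_{L^2}^2\bigr\}\Bigr)\,\|u_0-\tilde u_0\|_{L^2},
$$
where $C$ is an absolute constant. This replaces the exponential factor in the usual stability estimates by a linear one. Up to the value of $C$, the bound is optimal at every time and for every size of the data.
\end{quote}

\tableofcontents

\chapter{KdV equation: Motivation and stability of solutions}

We study real-valued solutions of the {\bf Korteweg-de Vries equation} (KdV)
\begin{equation}\label{kdv}
u_t-6uu_x+u_{xxx}=0,\qquad u(\cdot,0)=u_0,\qquad (x,t)\in\R^2 .
\end{equation}
The lecture notes \cite[Section 1.6]{HZ} prove that smooth decaying solutions are determined by their initial data. Their argument applies Gronwall's lemma to the $L^2$-norm of the difference of two solutions. It therefore also estimates this difference, with the factor
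$$
\exp\Bigl(C\int_0^t\|u_x\|_{L^\infty}+\|\tilde u_x\|_{L^\infty}\,ds\Bigr).
$$
Already for a single soliton, this factor grows exponentially in $t$. On the other hand, scattering data evolve linearly, see \cite[Chapter 3]{HZ}, which suggests that solutions separate much more slowly. The obstacle is that an $L^2$-ball contains potentials with arbitrarily many eigenvalues, arbitrarily small spectral gaps and arbitrarily narrow resonances. Thus the usual estimates for the scattering map and its inverse are not uniform on such a ball.

Let us recall the closest earlier results.
\begin{itemize}
\item[$\circ$] By \cite{B}, equation \eqref{kdv} defines a continuous global flow $\Phi_t$ on $L^2(\R)$. Iterating the local theory and rescaling gives the Lipschitz constant $C\exp(Cr^2|t|)$ on the ball of radius $r$. We know of no published subexponential bound for general $L^2$-solutions.
\item[$\circ$] Rougher data are treated in \cite{KPV} and \cite{KV}, and uniqueness of bounded solutions is shown in \cite{CKV}. Recently, \cite{W} obtained H\"older stability for bounded smooth data, and \cite{Ry} constructed an inverse scattering transform for $L^2$-data. The stability statements in these works concern bounded time intervals.
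\item[$\circ$] The linearized equation was solved by means of squared eigenfunctions in \cite{S}. Its propagator is estimated in \cite{HS} around a fixed multi-soliton, and in \cite{IKT} around small localized solutions on a long but finite time interval.
\item[$\circ$] On the circle, the dependence on the data can be studied in Birkhoff coordinates, see for instance \cite{KM}.
\end{itemize}

Throughout, $\|\cdot\|$ stands for the norm of $L^2(\R)$ or the operator norm, and $\|\cdot\|_\HS$ for the Hilbert-Schmidt norm. Constants in $\ls$ and $\approx$ are absolute. Constants in $O(\cdot)$ and $o(\cdot)$ may depend on the solution and on the points under consideration.

\section{The linearized equation}

Let $u$ be a solution of Schwartz class. Such solutions are global, depend smoothly on their data, and conserve $\int u$ and $\|u\|$, see \cite{K}. Denote by $S(t)$ and $T(t)$ the propagators from time $0$ to time $t$ of the {\bf linearized equation} and its {\bf adjoint equation}
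\begin{equation}\label{lin}
v_t=-v_{xxx}+6(uv)_x,\qquad\qquad V_t=-V_{xxx}+6uV_x .
\end{equation}
By the energy method, both are bounded and invertible on $L^2(\R)$. If $V$ solves the second equation then $V_x$ solves the first one, and $\int vV\,dx$ is conserved. Thus
\begin{equation}\label{dual}
S(t)\,\del_x=\del_x\,T(t),\qquad S(t)^*\,T(t)=\mathrm{Id}.
\end{equation}
For $u=0$, the two propagators coincide. Our central result measures how far they differ in general.

\begin{theorem}\label{thmHS}
For every real Schwartz solution $u$ and every $t\in\R$,
$$
\|T(t)-S(t)\|_\HS\ls 1+|t|\,\|u_0\|^2 .
$$
\end{theorem}

The proof occupies Chapters 2 and 3. The property that a symplectic map be orthogonal modulo Hilbert-Schmidt operators goes back to \cite{Sh}. Its advantage here is that the free oscillations cancel in $T-S$, so that pointwise bounds for an integral kernel suffice.

\section{Stability for the initial value problem}

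Now we deduce the result announced in the preface.

\begin{theorem}[{\bf Linear-in-time stability}]\label{main}
There is an absolute constant $C$ such that, for all real $u_0,\tilde u_0\in L^2(\R)$ with $\|u_0\|,\|\tilde u_0\|\le r$, all $t\in\R$ and all $s\in[-1,0]$,
$$
\|\Phi_tu_0-\Phi_t\tilde u_0\|_{H^s}\le C\,(1+r^2|t|)\,\|u_0-\tilde u_0\|_{H^s}.
$$
\end{theorem}

\begin{proof}
Let $u$ be a Schwartz solution with $\|u_0\|\le r$ and abbreviate $S=S(t)$, $T=T(t)$. By \eqref{dual}, we have $S^*S=\mathrm{Id}-S^*(T-S)$. Hence $\|S\|^2\le1+\|S\|\,\|T-S\|$, which implies $\|S\|\le1+\|T-S\|$. Theorem \ref{thmHS} now gives
$$\|S\|+\|T\|\ls1+r^2|t|.$$
The norm $\|v\|_{H^{-1}}^2$ is the minimum of $\|f\|^2+\|V\|^2$ over all decompositions $v=f+V_x$, and $Sv=Sf+(TV)_x$. Thus $S$ obeys the same bound on $H^{-1}$ and, by interpolation, on $H^s$.

For Schwartz data, the claim follows by integrating the derivative of $\Phi_t$ along the segment from $u_0$ to $\tilde u_0$, which stays in the ball of radius $r$. The general case follows by density, since $\Phi_t$ is continuous on $L^2(\R)$.
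\end{proof}

The estimate cannot be improved:

\begin{example}
For all $r>0$ and $t\in\R$, the Lipschitz constant of $\Phi_t$ on the $L^2$-ball of radius $r$ is comparable to $1+r^2|t|$.
\end{example}

\begin{proof}
Let $Q_\kappa(x)=-2\kappa^2\cosh^{-2}(\kappa x)$ and choose $\kappa$ with $\|Q_\kappa\|^2=\frac{16}3\kappa^3=r^2$. Since $\Phi_tQ_\kappa=Q_\kappa(\cdot-4\kappa^2t)$, the derivative $\del_\kappa\Phi_tQ_\kappa$ is a translate of $\del_\kappa Q_\kappa-8\kappa t\,Q_\kappa'$. The first term is even and the second one is odd. Moreover, $\|\del_\kappa Q_\kappa\|^2\approx\kappa$ and $\|Q'_\kappa\|^2\approx\kappa^5$. Therefore $\|\del_\kappa\Phi_tQ_\kappa\|\approx(1+r^2|t|)\,\|\del_\kappa Q_\kappa\|$.
\end{proof}

Errors in the equation are amplified at the same rate:

\begin{corollary}
Let $\tilde u\in C([0,t];H^3)\cap C^1([0,t];L^2)$ be real and set $f:=\tilde u_t-6\tilde u\tilde u_x+\tilde u_{xxx}$. If $\|u_0\|\le r$ and $\|\tilde u(s)\|\le r$ for all $s\in[0,t]$, then
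$$
\|\tilde u(t)-\Phi_tu_0\|\le C(1+r^2t)\Bigl(\|\tilde u(0)-u_0\|+\int_0^t\|f(s)\|\,ds\Bigr).
$$
\end{corollary}

\begin{proof}
We use the classical telescoping argument. The curve $X(s):=\Phi_{t-s}\tilde u(s)$ is continuous, and $\|\tilde u(s+h)-\Phi_h\tilde u(s)\|=h\|f(s)\|+o(h)$ as $h\downarrow0$. By Theorem \ref{main}, the upper right derivative of $\|X(s)-X(0)\|$ is at most $C(1+r^2t)\|f(s)\|$. Now integrate, and apply Theorem \ref{main} once more to $X(0)-\Phi_tu_0$.
\end{proof}

\chapter{KdV equation: Jost solutions and the linearized flow}

In this chapter, we express the kernel of $T-S$ by Jost solutions and estimate the ingredients in terms of the $L^2$-norm alone.

The symmetries $u(x,t)\mapsto u(-x,-t)$ and $u(x,t)\mapsto\mu^2u(\mu x,\mu^3t)$ conjugate the propagators by unitary operators and preserve $|t|\,\|u_0\|^2$. Thus we may assume $t=1$. From now on, $u\not\equiv0$ is a real Schwartz solution and
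$$S:=S(1),\qquad T:=T(1),\qquad M:=\max\{1,\|u_0\|^2\}.$$
We have to show $\|T-S\|_\HS\ls M$.

\section{Revisited: Jost solutions and Weyl functions}

This section collects standard facts, see \cite{DT} and, for the time dependence, \cite[Section 3]{HS}. Write
$$z=k^2,\qquad \eta=\Im z,\qquad \tau=\Im k>0 .$$
The upper half-plane $\C_+$ in the variable $z$ corresponds to the first quadrant in $k$. The {\bf Jost solutions} $\psi_\pm=e^{\pm i(kx+4k^3t)}n_\pm$, with $n_\pm\to1$ as $x\to\pm\infty$, solve the Lax system
\begin{equation}\label{lax}
-\psi_{xx}+u\psi=z\psi,\qquad \psi_t=(2u+4z)\psi_x-u_x\psi .
\end{equation}
Their squares solve the adjoint equation in \eqref{lin}. They are holomorphic in $k$, real for $k\in i\R_+$, and have no zeros if $z\in\C_+$. Their Wronskian $W:=\psi_+\psi_-'-\psi_+'\psi_-$ does not depend on $(x,t)$ and does not vanish outside the spectrum of $L:=-\del_x^2+u$. As $|k|\to\infty$, we have, uniformly in $x$ and $\arg k$,
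\begin{equation}\label{asym}
n_\pm=1+O(k^{-1}),\qquad \del_xn_\pm=O(k^{-1}),\qquad W=-2ik\,\bigl(1+O(k^{-1})\bigr).
\end{equation}
The {\bf Weyl functions} and the {\bf diagonal Green function} are
$$
m_\pm:=\pm\frac{\psi_\pm'}{\psi_\pm},\qquad g:=\frac{\psi_+\psi_-}{W}=\frac{-1}{m_++m_-}.
$$
They map $\C_+$ to $\C_+$, and $g'=g\,(m_+-m_-)$, where the prime denotes $\del_x$. For $u=0$, one has $m_\pm=ik$ and $g=i/(2k)$. We measure the deviation from this case by
$$q(x;z):=|1+2ikg|+|g'|.$$
Since $2g\,(m_\pm-ik)=-1-2ikg\pm g'$, we get
\begin{equation}\label{qm}
|g|\,|m_\pm-ik|\le q,\qquad |kg|\le1+q .
\end{equation}

The inequality $\|f\|_{L^4}^2\le\|f\|^{3/2}\|f'\|^{1/2}$ shows that $L$ and its Dirichlet restrictions to half-lines are bounded below by $-M^{2/3}$. Set $\Delta(z):=\operatorname{dist}\bigl(z,[-M^{2/3},\infty[\,\bigr)$. Then
\begin{equation}\label{Delta}
\eta\le\Delta\le2|k|\tau,\qquad\text{and}\qquad \Delta\approx|k|\tau\quad\text{if }\tau\ge2M^{1/3}.
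\end{equation}

Finally, let $d$ be the hyperbolic distance on $\C_+$, given by the metric $|dz|/\eta$. By the Schwarz-Pick lemma, a holomorphic function with $\Im f\ge0$ satisfies $|f(z)|\le e^{d(z,z')}|f(z')|$. Likewise, $\eta$ and $|z-\lambda|$ for $\lambda\in\R$ change at most by the factor $e^{d(z,z')}$ between $z$ and $z'$.

\section{Estimates in terms of the $L^2$-norm}

Fix $t\in[0,1]$ and let $Y(x):=\sup_{s>0}\frac1{2s}\int_{x-s}^{x+s}|u|$. The Hardy-Littlewood maximal inequality gives $\|Y\|^2\ls M$. The first estimate holds at all energies, including the threshold $z=0$.

\begin{lemma}\label{pointwise}
For all $x\in\R$ and $z\in\C_+$,
$$
q\ls\frac Y\eta,\qquad |g|\ls\frac1{|k|}+\frac{Y}{\eta\,(|z|+Y)^{1/2}}.
$$
\end{lemma}

\begin{proof}
We may assume $x=0$. Let $C_0\ge4$ be a large absolute constant.

{\bf Step 1:} Assume $\eta\ge C_0Y$. Write $m=m_+$ and $\psi=\psi_+/\psi_+(0)$. Differentiating $\Im(\overline\psi\psi')$ and $e^{iks}(\psi'-ik\psi)$ yields
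$$
\eta\int_0^\infty|\psi|^2\,ds=\Im m,\qquad m-ik=-\int_0^\infty e^{iks}u\psi\,ds .
$$
Set $p:=(|\psi|^2+|\psi'/k|^2)^{1/2}$. Using $\bigl|1-z/|z|\bigr|=2\tau/|k|$, we find $p'\le2\tau|\psi|+|u|p/(2|k|)$. Since $Y/|k|\le\tau/2$, Gronwall's lemma leads to
$$
|\psi(s)|\le e^{\tau s/2}\Bigl(1+\frac{|m|}{|k|}+2\tau\Bigl(\frac{s|m|}{\eta}\Bigr)^{1/2}\Bigr).
$$
Together with $\eta\le2|k|\tau$, this gives
$$
|m-ik|\ls\frac Y\tau\Bigl(1+\frac{|m|}{|k|}+\Bigl(\frac{\tau|m|}{\eta}\Bigr)^{1/2}\Bigr)\ls\frac Y\eta\,\bigl(|k|+|m|\bigr).
$$
For large $C_0$, we conclude $|m-ik|\ls|k|Y/\eta$ and $|m-ik|\le|k|/2$. The same holds for $m_-$. Thus $|g|\le1/|k|$ and $q\ls Y/\eta$.

{\bf Step 2:} Assume $\eta<C_0Y$. Set $z_1=k_1^2:=\Re z+iC_0Y$, so that $e^{d(z,z_1)}=C_0Y/\eta$ and $|z_1|\approx|z|+Y$. Step 1 and the Schwarz-Pick lemma give $|g(z)|\ls Y/(\eta|k_1|)$. For real $s$, the function
$$
s^2g+sg'-gm_+m_-=\Bigl(\frac1{m_++s}+\frac1{m_--s}\Bigr)^{-1}
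$$
maps $\C_+$ to $\C_+$. For $s=\pm|k_1|$, its modulus is $\ls|k_1|$ at $z_1$, and hence $\ls|k_1|Y/\eta$ at $z$. Subtracting these two functions shows $|g'(z)|\ls Y/\eta$.
\end{proof}

At high energies, we also need to know which frequencies of $u$ contribute. Let $\hat u(\xi)$ be the unitary Fourier transform.

\begin{lemma}\label{born}
\begin{enumerate}
\item For $z\in\C_+$,
$$
\|q\|\ls\Bigl\|\frac{(|k|+|\xi|)\,\hat u}{k(\xi^2-4z)}\Bigr\|+\frac{M}{|k|^{1/2}\eta^{3/2}},\qquad
\|g'\|\ls\Bigl\|\frac{\xi\,\hat u}{k(\xi^2-4z)}\Bigr\|+\frac{M}{|k|^{1/2}\eta^{3/2}}.
$$
\item If $\tau\ge2M^{1/3}$, then $\|q\|_{L^\infty}+\|q\|\ls1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\G=(L-z)^{-1}$ and let $\G_0$ be the free resolvent, with kernel $\frac i{2k}e^{ik|x-y|}$. Restricting the identity
\begin{equation}\label{res}
\G=\G_0-\G_0u\G_0+\G_0u\G u\G_0
\end{equation}
to the diagonal gives $g=\frac i{2k}+g^{(1)}+g^{(2)}$. Here $g^{(1)}=\frac1{4k^2}\,e^{2ik|\cdot|}*u$ has the Fourier transform $-i\hat u/(k(\xi^2-4z))$. Since $\|\G\|\le1/\Delta$, we also have
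$$
|kg^{(2)}|+|\del_xg^{(2)}|\ls\frac{e^{-2\tau|\cdot|}*u^2}{|k|\Delta}.
$$
The numerator is at most $M$ in $L^\infty$ and at most $M\tau^{-1/2}$ in $L^2$. Now {\bf 1)} follows from Plancherel's theorem and \eqref{Delta}, and {\bf 2)} from Young's inequality and \eqref{Delta}.
\end{proof}

Next we consider the logarithms of the Jost solutions, with the branch that vanishes at infinity.

\begin{lemma}\label{jost}
For $z\in\C_+$,
$$
\Bigl|\log n_+-\frac i{2k}\int_x^\infty u\Bigr|+\Bigl|\log n_--\frac i{2k}\int_{-\infty}^xu\Bigr|\ls1+\frac M{|k|\Delta}.
$$
\end{lemma}

\begin{proof}
By symmetry, it suffices to treat $n_+$. Let $\G$ and $\G_0$ now be the Dirichlet resolvents on $]x,\infty[$. By \cite{JP}, see also \cite[Chapter 5]{Si}, $n_+(x)$ is the perturbation determinant of these two operators, so that $\del_z\log n_+=-\tr(\G-\G_0)$. Set
$$
f(z):=\log n_+(x)-\frac i{2k}\int_x^\infty\bigl(1-e^{2ik(y-x)}\bigr)u(y)\,dy .
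$$
The second term is the integral of $u$ against the diagonal of $\G_0$. Thus \eqref{res} gives $\del_zf=-\tr(\G_0u\G u\G_0)$. The kernel of $\G_0$ is bounded by $e^{-\tau|y-y'|}/|k|$, so
$$
|\del_zf|\le\frac{\|u\G_0\|_\HS^2}{\Delta}\ls\frac M{|k|^2\tau\Delta}\ls\frac M{|k|\Delta^2}.
$$
Integrating along the vertical ray from $z$ to infinity yields $|f|\ls M/(|k|\Delta)$. Finally, the oscillatory part of the integral in $f$ contributes at most $(M/(|k|^2\tau))^{1/2}\ls1+M/(|k|\Delta)$.
\end{proof}

\section{The kernel of the linearized flow}

Fix $x,y\in\R$. From now on, the index $1$ means evaluation at the point $(x,1)$, and the index $0$ means evaluation at $(y,0)$. For instance, $g_1=g(x,1;z)$, and $Y_0$ is the maximal function of $u_0$ at $y$. Define
$$
A:=\frac{\psi_+(x,1)\,\psi_-(y,0)}{W},\qquad B:=\frac{\psi_-(x,1)\,\psi_+(y,0)}{W},\qquad c:=A-B,\qquad w:=\frac AB .
$$
Note that $AB=g_1g_0$. Moreover, $c$ is the value at $(x,1)$ of the solution of \eqref{lax} with $(\psi,\psi_x)=(0,-1)$ at $(y,0)$. Hence {\em $c$ is an entire function of $z$ which is real on the real axis}, and so are its derivatives in $x$ and $y$. With $\del:=\del_x+\del_y$, we compute
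\begin{equation}\label{ab}
\del A^2=\alpha w,\qquad \del B^2=\frac\beta w,\qquad 2\,\del(AB)=\alpha+\beta,
\end{equation}
where $\alpha:=2g_1g_0\,(m_{+,1}-m_{-,0})$ and $\beta:=2g_1g_0\,(m_{+,0}-m_{-,1})$. By \eqref{asym}, both are $O(k^{-3})$, and \eqref{qm} gives
\begin{equation}\label{D}
|\alpha|+|\beta|\ls D:=|g_0|\,q_1+|g_1|\,q_0 .
\end{equation}

The next statement is a version of the representation due to \cite{S}. The contour integral approach is also used in \cite[Section 4]{HS}.

\begin{proposition}\label{kernel}
Let $\kappa\ge2M^{1/3}$ and let $\Gamma$ be the path $k\in i\kappa+[0,\infty[$. On $C_c^\infty(\R)$, the operator $T-S$ has the integral kernel
$$
\E(x,y)=\frac2\pi\,\Im\int_\Gamma\alpha w\,dz ,
$$
which does not depend on $\kappa$.
\end{proposition}

\begin{proof}
{\bf Step 1:} Define $\tilde A,\tilde B,\tilde c$ like $A,B,c$, but with both points at time $1$. Let $\Gamma_\ell$ be the segment from $k=i\kappa-\ell$ to $k=i\kappa+\ell$. By \eqref{asym},
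$$\tilde A^2\,dz=-\frac1{2k}\,e^{2ik(x-y)}\bigl(1+O(k^{-1})\bigr)\,dk.$$
Thus $\int_{\Gamma_\ell}\tilde A^2\,dz=O(e^{2\kappa(y-x)})$, uniformly in $\ell$ and $y$. If $x>y$, this integral tends to $0$ as $\ell\to\infty$, by Jordan's lemma. If $x<y$, write $\tilde A^2=\tilde c^2-\tilde B^2+2\tilde A\tilde B$ and consider the three terms.
\begin{itemize}
\item The function $2k\tilde c^2$ is entire and odd in $k$, and it tends to $0$ in the strip $0\le\tau\le\kappa$. Moving the path to the real axis shows that it contributes $0$.
\item The term $\tilde B^2$ contributes $0$ by Jordan's lemma.
\item The term $2\tilde A\tilde B\,dz=-(k^{-1}+O(k^{-2}))\,dk$ contributes $\pi i$.
\end{itemize}
By dominated convergence, every $v$ with $e^{2\kappa y}v\in L^1(\R)$ satisfies
\begin{equation}\label{complete}
\int_x^\infty v\,dy=\frac1{\pi i}\lim_{\ell\to\infty}\int_{\Gamma_\ell}\frac{\psi_+^2(x,1)}{W^2}\int_\R\psi_-^2(y,1)\,v(y)\,dy\,dz .
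\end{equation}

{\bf Step 2:} Let $v(t)=S(t)v_0$ with $v_0\in C_c^\infty(\R)$. This is a Schwartz function. Energy estimates with the increasing weights $e^{sx}/(1+\epsilon e^{sx})$ and $\epsilon\downarrow0$, as in \cite{K}, show that $e^{sx}\del_x^jv(t)$ is bounded in $L^2$ on $0\le t\le1$, for all $s>0$ and all $j$. Hence $\int\psi_-^2v\,dy$ is conserved, and \eqref{complete} applies to $v(1)$. Using the symmetry $k\mapsto-\overline k$, we obtain
$$
\int_x^\infty Sv_0\,dy=\int_\R\K(x,y)\,v_0(y)\,dy,\qquad \K:=\frac2\pi\,\Im\int_\Gamma A^2\,dz .
$$
The integrand has Gaussian decay along $\Gamma$. Thus $\K$ is smooth and, by Cauchy's theorem, independent of $\kappa$. The operator $S$ therefore has the kernel $-\del_x\K$. Taking $v_0=-V_0'$ and using \eqref{dual} shows that $T$ has the kernel $\del_y\K$. So $\E=\del\K$, and \eqref{ab} completes the proof.
\end{proof}

The function $w$ has no zeros in $\C_+$. Set $\varphi:=8k^3+2k(x-y)$ and
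$$\Lambda:=\log w=:h+i\Theta,$$
where the branch is fixed by $\Lambda=i\varphi+o(1)$ as $z\to\infty$. This asymptotic formula has the following uniform version.

\begin{lemma}\label{phase}
There is a real number $P$ with $|P|\ls M^{2/3}+M^{1/2}|x-y|^{1/2}$ such that
$$
\Bigl|\Lambda-i\varphi-\frac{iP}k\Bigr|\ls1+\frac M{|k|\Delta}\qquad\text{for all }z\in\C_+ .
$$
\end{lemma}

\begin{proof}
Lemma \ref{jost} and the conservation of $\int u$ give the estimate with
$$P:=\int_x^\infty u(\cdot,1)-\int_y^\infty u_0.$$
Let $\chi$ be a smooth step which rises from $0$ to $1$ on $[x,x+\ell]$, with $|\chi^{(j)}|\ls\ell^{-j}$ for $j\le3$. Since $\frac d{dt}\int\chi u=\int(\chi'''u-3\chi'u^2)$, the Cauchy-Schwarz inequality yields
$$|P|\ls M^{1/2}\bigl(\ell^{1/2}+|x-y|^{1/2}+\ell^{-5/2}\bigr)+M/\ell.$$
Now choose $\ell=M^{1/3}$.
\end{proof}

\chapter{KdV equation: Level curves and the Hilbert-Schmidt estimate}

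In this chapter, we deform the path in Proposition \ref{kernel}. As in the steepest descent method of \cite{DZ}, we use $A$ on one part of the path and $B$ on another one. But the error in Lemma \ref{phase} is large near the spectrum, so level curves of the free phase $\varphi$ are not accurate enough. We follow those of the exact phase $\Lambda$ instead. Integration along level curves of an exact phase also appears in Stahl's proof of the BMV conjecture, see \cite{E}.

We use two tools from complex analysis. First, a nonconstant holomorphic function $f$ admits, from any point $z$, a maximal lift of the ray $f(z)\pm i[0,\infty[$; at critical points, choose any outgoing branch. This lift leaves every compact subset of the domain. The second tool is a form of Levinson's theorem.

\begin{lemma}\label{levinson}
Let $f\ge0$ be continuous and subharmonic on the disc $|z-\lambda|<r$ with $\lambda\in\R$, and assume $f\le C_f\,(r/\Im z)^2$. Then $f\ls C_f$ for $|z-\lambda|\le7r/8$. If in addition $f=0$ for $\Im z\le0$, then $f\ls C_f\,|\Im z|/r$ for $|z-\lambda|\le3r/4$.
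\end{lemma}

\begin{proof}
We may normalize $C_f=r=1$. By \cite{Do}, the subharmonic functions below a fixed majorant $\Psi$, with $(\log^+\Psi)^2$ locally integrable, are locally uniformly bounded from above. This gives the first claim. For the second one, compare $f$ on the upper half-disc of radius $7/8$ with the harmonic measure of its semicircle.
\end{proof}

\section{Level curves of the exact phase}

Define
$$\Theta_0:=\inf_{\lambda\in\R}\ \liminf_{z\to\lambda}\Theta(z).$$
The next statement uses that $c$ is entire and that $g_0,g_1$ map $\C_+$ to itself. It is the reason why clusters of eigenvalues cause no loss.

\begin{proposition}\label{level}
The number $\Theta_0$ is finite, and the following holds.
\begin{enumerate}
\item Every zero $z'\in\C_+$ of $c$ satisfies $\Theta(z')\le\Theta_0+\pi$.
\item $\Lambda$ maps $\{\Theta<\Theta_0\}$ conformally onto the half-plane $\{\Im\Lambda<\Theta_0\}$. Let $Z$ be the inverse map. As $s\to+\infty$, the curves $Z(i(\Theta_0-1)-s)$ and $Z(i(\Theta_0-1)+s)$ tend to infinity, with $\arg k\to\pi/6$ and $\arg k\to\pi/2$ respectively.
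\end{enumerate}
\end{proposition}

\begin{proof}
{\bf 1)} Let $\rho$ be the square root of $g_1g_0$ with $\Im\rho>0$. Then $A=\rho e^{\Lambda/2}$ and $B=\rho e^{-\Lambda/2}$, so that
$$
A-\overline B=e^{i\Theta/2}\bigl(\rho e^{h/2}-\overline\rho e^{-h/2}\bigr).
$$
The bracket lies in $\C_+$. Thus $A-\overline B$ has no zeros, and it has a continuous argument $\vartheta$ with $0<\vartheta-\Theta/2<\pi$. Moreover, $\Re(A-\overline B)=\Re c$.

At $z'$, we have $h=0$ and hence $\vartheta(z')=\Theta(z')/2+\pi/2=:\ell$. Since $\Re c(z')=0$, we get $\ell\in\pi/2+\pi\Z$. In particular, $\Re c=0$ wherever $\vartheta=\ell$. Set $\Omega:=\{z\in\C_+\mid\vartheta<\ell\}$. We show in three steps that $\Omega$ has no real accumulation point.

{\bf Step 1:} Every component of $\Omega$ is unbounded. Otherwise, $|\Re c|$ attains a positive maximum on the closure of a bounded component. The maximum point lies either in this component, or on the real axis with an upper half-disc around it contained in the component. Since $\Re c$ is harmonic on $\C$ and invariant under $z\mapsto\overline z$, it would be constant. This is impossible, as $c$ is not constant.

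{\bf Step 2:} Consider a large circle $|k|=r$ and write $\theta=\arg k\in\ ]0,\pi/2[$. On it, we have $\vartheta=4r^3\cos3\theta+O(r)$. Thus $\vartheta=\ell$ is only possible near $\theta=\pi/6$ or $\theta=\pi/2$. Near the first angle, $A/B$ is exponentially small, and near the second one, $B/A$ is. So there $\vartheta$ agrees with $-\arg B$ and $\arg A$ respectively, up to a constant and an exponentially small term. By \eqref{asym} and Cauchy's estimates, we obtain
$$\del_\theta\vartheta=-12r^3\sin3\theta+O(r)$$
near both angles. Hence the circle contains at most two points with $\vartheta=\ell$. If there are two, then $\Omega$ meets the circle precisely in the arc between them.

{\bf Step 3:} Lift the two rays $\pm i[0,\infty[$ under $c$, starting from $z'$. Together, the lifts form a simple curve $\gamma$ which tends to infinity at both ends. It does not meet $\R$, since $\Im c\ne0$ on $\gamma\setminus\{z'\}$. Along $\gamma$, we have $\Re c=0$, and so $\vartheta=\ell$. Therefore $\gamma$ meets each large circle precisely in the two points from Step 2.

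The curve $\gamma$ divides $\C$ into two unbounded domains. The arc between the two points lies in the domain which does not contain $\R$. By Step 1, each component of $\Omega$ meets such an arc, and it does not meet $\gamma$. Thus $\Omega$ lies in this domain, whose closure is disjoint from $\R$.

Consequently, $\Theta/2+\pi>\vartheta\ge\Theta(z')/2+\pi/2$ in a neighbourhood of the real axis. This proves {\bf 1)}.

{\bf 2)} Let $s>0$ be large. The equation $\varphi=-s$ has exactly one root in the first quadrant, with $\arg k$ close to $\pi/3$. By Rouch\'e's theorem, $\Lambda=-is$ has exactly one solution near this root. For $s\in2\pi\Z$, this is a zero of $c$, so $\Theta_0>-\infty$ by {\bf 1)}. The asymptotics of $\Lambda$ also show $\Theta_0<\infty$.

It follows that $\Theta$ is bounded below on bounded subsets of $\C_+$. Hence, for large $s$, all solutions of $\Lambda=-is$ are large, and there is just the one found above. The map $\Lambda:\{\Theta<\Theta_0\}\to\{\Im\Lambda<\Theta_0\}$ is proper, by the definition of $\Theta_0$ and since $|\Lambda|\to\infty$ at infinity. Its degree is therefore one. The two curves have no finite accumulation point as $s\to\infty$, and their directions follow from $\Lambda\sim8ik^3$.
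\end{proof}

\section{Crossing the real axis}

The aim of this section is a pointwise bound for $\E$ which contains no exponential factors. For a function $f\ge0$ on $\C_+$, set
$$f^*(z):=\sup_{z'\in\C_+}e^{-10\,d(z,z')}f(z').$$
Then $f\le f^*$, and $f^*$ changes at most by the factor $e^{10d}$ over the distance $d$. We will compare $\Lambda$ with the three model phases
\begin{equation}\label{models}
F(\zeta)=8i\zeta^{3/2},\qquad F(\zeta)=-\zeta\,(1-\zeta/8)^{1/2},\qquad F(\zeta)=6i\zeta^2
\end{equation}
on the half-disc $\{\zeta\in\C_+\mid|\zeta|<4\}$. Each of them satisfies $|F|\ls|\zeta|$ and vanishes on the closed half-disc only at $0$. For small $\delta>0$, each takes the value $-i\delta$ at a point of $\C_+$ close to $0$.

\begin{proposition}\label{cross}
There is an absolute constant $\epsilon>0$ with the following property. Let $\lambda_*,\Theta_*\in\R$, $R>0$ and $N\ge1/\epsilon$, let $F$ be one of the functions \eqref{models}, and assume
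\begin{equation}\label{H}
\bigl|\Lambda(\lambda_*+R\zeta)-i\Theta_*-NF(\zeta)\bigr|\le\frac{\epsilon N}{(\Im\zeta)^2}\qquad\text{for }\zeta\in\C_+,\ |\zeta|<4 .
\end{equation}
Then
$$
|\E(x,y)|\ls J+\int_R^\infty|\alpha+\beta|(\lambda_*+i\eta)\,d\eta,\qquad J:=\int_{R/N}^R\ \sup_{|\lambda-\lambda_*|\le R}D^*(\lambda+i\eta)\,d\eta .
$$
\end{proposition}

\begin{proof}
We identify $z=\lambda_*+R\zeta$ with $\zeta$ and write $\nu=\Im\zeta$. We decrease $\epsilon$ several times during the proof.

{\bf Step 1: A lower bound for $\Theta$.} Set $\sigma:=(\Theta_0-\Theta_*)_+/N$ and $f:=(\Theta_0-\Theta)_+/N$. By the definition of $\Theta_0$, extending $f$ by zero to $\nu\le0$ gives a continuous subharmonic function. By \eqref{H}, we have $f\ls(1+\sigma)\nu^{-2}$. Thus Lemma \ref{levinson} yields $f\ls(1+\sigma)\nu$ for $|\zeta|\le3$. Evaluating this and \eqref{H} at $\zeta=i\epsilon^{1/3}$ gives $\sigma\ls(1+\sigma)\epsilon^{1/3}$. Hence there is an absolute constant $C_1\ge1$ with
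\begin{equation}\label{lower}
\Theta_0\le\Theta_*+C_1\epsilon^{1/3}N,\qquad\qquad \Theta\ge\Theta_0-C_1N\nu\quad\text{for }|\zeta|\le3 .
\end{equation}

{\bf Step 2: A curve on which $|w|=1$.} Let $c_0>0$ be the minimum of $|F|$ on the closed half-annulus $\frac14\le|\zeta|\le1$. Fix $0<\delta\le c_0/16$ such that $F$ takes the values $-i\delta$ and $-3i\delta$ in the open half-disc $|\zeta|<\frac14$. For small $\epsilon$, Rouch\'e's theorem provides points $\zeta',\zeta''$ in this half-disc with
$$
\Lambda(\zeta')\in2\pi i\Z,\qquad|\Theta(\zeta')-\Theta_*+\delta N|\le2\pi,\qquad\Lambda(\zeta'')=i(\Theta_*-3\delta N).
$$
Since $c(\zeta')=0$, Proposition \ref{level} and \eqref{lower} give $|\Theta_0-\Theta_*|\le\frac32\delta N$. In particular, $\Theta(\zeta'')<\Theta_0-1$.

Let $\gamma$ be a maximal lift in $\C_+$ of the ray $\Lambda(\zeta'')+i[0,\infty[$, starting from $\zeta''$. Along $\gamma$, we have $h=0$ and $\Theta$ increases. By Proposition \ref{level}, the curve passes through $z_1:=Z(i(\Theta_0-1))$. Whenever $\Theta\in2\pi\Z$, it meets a zero of $c$. Applying Proposition \ref{level} again, we conclude
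\begin{equation}\label{ongamma}
\Theta\le\Theta_0+3\pi\quad\text{and}\quad|\Lambda-i\Theta_*|\le3\delta N\qquad\text{along }\gamma .
\end{equation}

{\bf Step 3: The curve stays in $|\zeta|<1$.} Otherwise, a subarc of $\gamma$ traverses the half-annulus. On this subarc, \eqref{H} and \eqref{ongamma} force $\nu\ls\epsilon^{1/2}$. So it cuts through the disc $|\zeta-\zeta_*|<\frac18$, for $\zeta_*=\frac12$ or $\zeta_*=-\frac12$. Remove the subarc from this disc. The component containing $\zeta_*+\frac i{16}$ lies in $\C_+$. On this component, set
$$f:=\bigl(|\Lambda-i\Theta_*|/N-3\delta\bigr)_+,$$
and set $f:=0$ on the rest of the disc. By \eqref{ongamma}, $f$ is continuous and subharmonic, and \eqref{H} gives $f\ls\nu^{-2}$. Lemma \ref{levinson} now implies $f(\zeta_*+i\epsilon^{1/3})\ls\epsilon^{1/3}$. But by \eqref{H}, this value is at least $c_0-3\delta-\epsilon^{1/3}$. For small $\epsilon$, this is a contradiction.

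Since $\gamma$ leaves every compact subset of $\C_+$, it approaches the real axis. Let $z_0$, with coordinate $\zeta_0$, be its first point with $\nu=\nu_0:=1/(2C_1N)$. By \eqref{lower}, the point $z_0$ comes after $z_1$. The arc between them lies in the rectangle
$$\Pi:=\{|\Re z-\lambda_*|\le R,\ \ R\nu_0\le\eta\le R\}.$$
As $D^*$ varies slowly, we have $\eta D^*\ls J$ on $\Pi$. Moreover, let $\mathcal A$ and $\mathcal B$ be the primitives of $\alpha$ and $\beta$ which vanish at $\lambda_*+iR$. Integrating first horizontally and then vertically gives
\begin{equation}\label{prim}
|\mathcal A|+|\mathcal B|\ls J\qquad\text{on }\Pi .
\end{equation}

{\bf Step 4: Deformation of the path.} Let $\gamma_A$ and $\gamma_B$ run along $\gamma$ from $z_0$ back to $z_1$, and then along $Z(i(\Theta_0-1)-s)$ and $Z(i(\Theta_0-1)+s)$ respectively. We replace $\Gamma$ by a path from $z=-\kappa^2$ to $z_0$, followed by $\gamma_A$. On the first part, we insert $A^2=c^2-B^2+2AB$. The function $\del c^2$ is entire and real on $\R$, and $\alpha,\beta,w$ are real on $]-\infty,-\kappa^2]$. Thus \eqref{ab} and Cauchy's theorem give
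\begin{equation}\label{four}
\frac\pi2\,\E=\Im\Bigl[\int_{\Re z_0}^{z_0}\del c^2\,dz+\int_{\gamma_A}\alpha w\,dz+\int_{\gamma_B}\frac\beta w\,dz-\int_{z_0}^{z_0+i\infty}(\alpha+\beta)\,dz\Bigr].
\end{equation}
Arcs at infinity do not contribute. Indeed, $\alpha,\beta=O(|z|^{-3/2})$, while $w$ is bounded on the arcs between $\Gamma$ and $\gamma_A$, and $1/w$ is bounded on those between $\gamma_B$ and the negative axis.

{\bf Step 5: The first integral.} Consider $\Psi:=\Lambda-i\Theta_0+C_1N(\zeta-\Re\zeta_0)$ on the half-disc $|\zeta|<3$. We have $\Im\Psi\ge0$ by \eqref{lower}, and $|\Psi(\zeta_0)|\ls1$ by \eqref{ongamma}. The Schwarz-Pick lemma for this half-disc gives $|\Psi|\ls\nu_0/\nu$ if $|\zeta-\Re\zeta_0|<2\nu_0$. Hence $|h|\ls\nu_0/\nu$ there. Since
$$\del c^2=\alpha\,(w-1)+\beta\,(w^{-1}-1),$$
the subharmonic function $\log^+\bigl(|\del c^2|/D^*(z_0)\bigr)$ is $\ls(\nu_0/\nu)^2$ on the upper half of this small disc, and by symmetry on all of it. Lemma \ref{levinson} yields $|\del c^2|\ls D^*(z_0)$ on the segment from $\Re z_0$ to $z_0$. So the first integral in \eqref{four} is $\ls(\Im z_0)\,D^*(z_0)\ls J$.

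{\bf Step 6: The other integrals.} Between $z_0$ and $z_1$, we have $|w|=1$, and the total variation of $w$ is at most $3\pi+1$. Integration by parts and \eqref{prim} give
$$\Bigl|\int_{z_0}^{z_1}w\,d\mathcal A\Bigr|+\Bigl|\int_{z_0}^{z_1}w^{-1}\,d\mathcal B\Bigr|\ls J .$$
Note that no bound for the length of $\gamma$ is needed. On the curves $Z(i(\Theta_0-1)\mp s)$, the Schwarz-Pick lemma gives $|Z'|\le\Im Z$ and $d(Z,z_1)\le2\log(1+s)$. Moreover, $|w|^{\pm1}=e^{-s}$ there. Hence these two curves contribute
$$\ls(\Im z_1)\,D^*(z_1)\int_0^\infty e^{-s}(1+s)^{22}\,ds\ls J.$$
By \eqref{prim}, the last integral in \eqref{four} differs from $\int_{\lambda_*+iR}^{\lambda_*+i\infty}(\alpha+\beta)\,dz$ by an amount $\ls J$. This proves the claim.
\end{proof}

Now we verify the hypothesis for every pair $(x,y)$.

\begin{lemma}\label{boxes}
Set $a:=M^{1/3}$ and let $b$ be a sufficiently large absolute constant. Then the assumptions of Proposition \ref{cross} hold with the following parameters, where $k_*:=|\lambda_*|^{1/2}$.
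\begin{enumerate}
\item If $|x-y|\le b^4a$: \ $\lambda_*=0$, \ $R=b^8a$, \ $N=R^{3/2}$.
\item If $x-y>b^4a$: \ $\lambda_*=-(x-y)/4$, \ $R=k_*^2/8$, \ $N=k_*^3$.
\item If $y-x>b^4a$: \ $\lambda_*=(y-x)/12$, \ $R=b\max\{a,k_*^{1/2}\}$, \ $N=R^2/k_*$.
\end{enumerate}
\end{lemma}

\begin{proof}
In all three cases, $N\ge b^2$. We use Lemma \ref{phase} with $\Delta\ge\eta=R\nu$, and show that the left-hand side of \eqref{H} is $\ls N/(b\nu^2)$.

{\bf 1)} Take $\Theta_*=0$ and $F=8i\zeta^{3/2}$, so that $8ik^3=NF$. Divided by $N$, the terms $|k(x-y)|$, $|P/k|$ and $M/(|k|\eta)$ are $\ls b^4a/R$, $\ls b^2a^2/(R^2\nu^{1/2})$ and $\ls a^3/(R^3\nu^{3/2})$ respectively.

{\bf 2)} Take $\Theta_*=0$ and $F=-\zeta(1-\zeta/8)^{1/2}$, so that $i\varphi=8ik(z-\lambda_*)=NF$. We have $|k|\approx k_*$ and $M^{1/2}\ls b^{-6}N$. The errors are $|P/k|\ls M^{1/2}$ and $M/(|k|\eta)\ls M/(N\nu)$.

{\bf 3)} Take $\Theta_*=-16k_*^3+P/k_*$ and $F=6i\zeta^2$. Here $R/k_*^2\ls b^{-2}$, so $|k|\approx k_*$. The identity $\varphi+16k_*^3=8(k-k_*)^2(k+2k_*)$ gives $|i\varphi+16ik_*^3-NF|\ls Nb^{-2}$. Moreover,
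$$
\Bigl|\frac Pk-\frac P{k_*}\Bigr|\ls\frac{M^{1/2}R}{k_*^2}=\frac{Na^{3/2}}{k_*R}\ls\frac Nb,\qquad\frac M{|k|\eta}\ls\frac{Na^3}{R^3\nu}\le\frac N{b^3\nu}.\qedhere
$$
\end{proof}

\section{The Hilbert-Schmidt estimate}

It remains to integrate the pointwise bound. Recall that $Y_1$ depends only on $x$ and $Y_0$ only on $y$, so that $\|Y_0Y_1\|_{L^2(\R^2)}\ls M$. By \eqref{D} and Lemma \ref{pointwise}, we have
\begin{equation}\label{Dstar}
D^*\ls\frac{Y_0+Y_1}{|k|\,\eta}+\frac1{\eta^2}\min\Bigl\{\frac{Y_0Y_1}{|k|},\ Y_0^{1/2}Y_1+Y_0Y_1^{1/2}\Bigr\}.
\end{equation}
Indeed, this holds for $D$, and the right-hand side changes at most by the factor $e^{3d}$ over the distance $d$.

\begin{proof}[Proof of Theorem \ref{thmHS}]
By Proposition \ref{kernel}, it suffices to show $\|\E\|_{L^2(\R^2)}\ls M$. We divide the plane into four regions. In the first three, we apply Proposition \ref{cross} with the parameters from Lemma \ref{boxes}.

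{\bf Step 1: The region $|x-y|\le b^4M^{1/3}$.} Here $R/N\approx M^{-1/6}$. Integrating \eqref{Dstar}, with $|k|\ge\eta^{1/2}$, gives
$$
|\E|\ls M^{1/12}(Y_0+Y_1)+M^{1/6}\bigl(Y_0^{1/2}Y_1+Y_0Y_1^{1/2}\bigr)\ls Y_0Y_1+M^{1/3}(Y_0+Y_1).
$$
The $L^2$-norm over this region is therefore $\ls M+M^{1/3}M^{1/2}M^{1/6}\ls M$.

{\bf Step 2: The region $b^4M^{1/3}<|x-y|\le b^4M^{4/3}$.} Here $k_*^2\approx|x-y|$ and $R/N\gtrsim1/k_*$. At all points which occur in Proposition \ref{cross}, we have $|k|\gtrsim k_*+\eta^{1/2}$. Thus \eqref{Dstar} gives
$$
|\E|\ls Y_0Y_1+\frac{\log(2+k_*)}{k_*}\,(Y_0+Y_1).
$$
The squared $L^2$-norm over this region is $\ls M^2+M\log^3(2M)\ls M^2$.

{\bf Step 3: The region $y-x>b^4M^{4/3}$.} Here $k_*\ge M^{2/3}$, $R=bk_*^{1/2}$ and $N=b^2$. Hence $J\ls R\,D^*(z_*)$, where $z_*:=\lambda_*+iR$. By \eqref{qm} and \eqref{ab}, we have
$$
D\ls\frac{q_0+q_1+q_0q_1}{|k|},\qquad|\alpha+\beta|\ls\frac{|g_0'|+|g_1'|+q_0q_1}{|k|}.
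$$
Applying Lemma \ref{pointwise} to the product $q_0q_1$, we obtain
$$
|\E|\ls Y_0Y_1+\sum_{j=0,1}(I_j+\tilde I_j),\qquad I_j:=R\,\Bigl(\frac{q_j}{|k|}\Bigr)^*(z_*),\quad\tilde I_j:=\int_R^\infty\frac{|g_j'|}{|k|}(\lambda_*+i\eta)\,d\eta .
$$
For $j=1$, we integrate in the variables $(x,\lambda_*)$, and for $j=0$ in the variables $(y,\lambda_*)$. The two cases are identical, so we drop the index and write $\|\cdot\|$ for the norm in the spatial variable.

Since $q/|k|$ is a sum of moduli of holomorphic functions, the mean value inequality gives
$$
\Bigl(\frac q{|k|}\Bigr)^*(z_*)^2\ls\int_{\C_+}e^{-20\,d(z_*,z)}\,\frac{q(z)^2}{|z|}\,\frac{d\lambda\,d\eta}{\eta^2},\qquad z=\lambda+i\eta .
$$
The bound for $\|q\|/|k|$ from Lemma \ref{born} changes at most by the factor $e^{3d}$, and hyperbolic discs of radius $d$ have area $\ls e^d$. Therefore
$$
\|I\|^2\ls\int_\R\frac{(k_*^2+\xi^2)\,|\hat u(\xi)|^2}{k_*^3\bigl((\xi^2-4\lambda_*)^2+k_*\bigr)}\,d\xi+M^2k_*^{-7/2}.
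$$
Now integrate over $\lambda_*=k_*^2\ge M^{4/3}$. The last term contributes $\ls M$. If $4\lambda_*\notin[\xi^2/2,2\xi^2]$, the factor in front of $|\hat u|^2$ is $\ls k_*^{-5}$. The remaining values of $\lambda_*$ occur only if $|\xi|\gtrsim1$, and the integral of the factor over them is $\ls|\xi|^{-3/2}$. Thus $\int\|I\|^2\,d\lambda_*\ls M$.

For $\tilde I$, Minkowski's inequality and Lemma \ref{born} give
$$
\|\tilde I\|\ls\int_0^\infty X(\lambda_*+i\eta)\,d\eta+Mk_*^{-7/4},\qquad X(z):=\Bigl\|\frac{\xi\,\hat u}{z\,(\xi^2-4z)}\Bigr\|.
$$
The square of the last term was integrated above. The integral $\int_0^\infty(\lambda/\eta)^{1/2}|z|^{-1}d\eta$ is finite and independent of $\lambda>0$. Hence the Cauchy-Schwarz inequality yields
$$
\int_0^\infty\Bigl(\int_0^\infty X\,d\eta\Bigr)^2d\lambda\ls\int_\R|\hat u(\xi)|^2\int_0^\infty\!\!\int_0^\infty\Bigl(\frac\eta\lambda\Bigr)^{1/2}\frac{\xi^2\,d\eta\,d\lambda}{|z|\,|\xi^2-4z|^2}\,d\xi\ls M .
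$$
Indeed, the inner double integral does not depend on $\xi\neq0$, by the substitution $z\mapsto\xi^2z$. It converges at $z=0$, at $z=\xi^2/4$, along $\lambda=0$ and at infinity. Altogether, the $L^2$-norm of $\E$ over this region is $\ls M$.

{\bf Step 4: The region $x-y>b^4M^{4/3}$.} We apply Proposition \ref{kernel} directly, with $\kappa:=((x-y)/12)^{1/2}\ge2M^{1/3}$. For $k=s+i\kappa$, we compute $\Re(i\varphi)=-24\kappa s^2-16\kappa^3$. Moreover, $|P/k|\ls M^{1/2}\le\kappa^{3/2}$, and $M/(|k|\Delta)\ls1$ by \eqref{Delta}. So Lemma \ref{phase} gives $|w|\ls e^{-s^2-\kappa^3}$ on $\Gamma$. By \eqref{qm} and Lemma \ref{born}, we have $|k\alpha|\ls q_0+q_1$ there. Consequently,
$$
|\E|\ls e^{-\kappa^3}\int_0^\infty e^{-s^2}(q_0+q_1)\,ds .
$$
For fixed $x-y$, Lemma \ref{born} shows that the $L^2$-norm of the right-hand side in the remaining variable is $\ls e^{-\kappa^3}$. Thus the $L^2$-norm over this region is $\ls1$.

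Adding the four estimates gives $\|T-S\|_\HS=\|\E\|_{L^2(\R^2)}\ls M$. This proves Theorem \ref{thmHS}, and with it Theorem \ref{main}.
\end{proof}

\end{document}
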